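# A Trichotomy for the Verification of Anonymous Systems with Inductively Defined Architectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider identical finite-state processes, without identifiers or a leader, that communicate by rendez-vous in a network described by an assertion of Configuration Logic. For every tight assertion, and hence for every context-free family of graphs, we determine whether safety on all networks of the family is decidable. The problem is P-complete if the networks contain every tree as a subgraph, decidable if their paths have bounded length, and undecidable in all other cases. In the second case it is equivalent to coverability in nested counter systems, whose depth is a rank of the family. The case and the rank are computable from the assertion. We also consider processes that can read interaction types and initial states. The boundary is then the same for families that omit a tree, but no computable classification exists in general.

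## 1 Introduction

A distributed protocol is written once and then runs on many networks, which grow, shrink and are rewired during its lifetime. Its correctness is therefore a statement about an infinite family of networks. *Configuration Logic* (CL) describes such families by inductive predicates. It is the assertion language of a calculus for proving that reconfigurations keep a network inside a given family [2]. Bozga, Bueri and Iosif [8] gave algorithms for the satisfiability, tightness and degree boundedness of its assertions, and for a class of entailments.

These results concern the shape of the networks. A correctness proof must also establish *safety*: on no network of the family can a process reach an error state. Safety is undecidable in general, and the available methods are incomplete or restrict what processes can do [9,10]. This leaves a basic question: *for which assertions can the safety of every protocol be decided?*

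We answer this question for anonymous processes and all *tight* assertions, those whose interactions involve only present components. Tight assertions define the context-free families of graphs, and exactly one of the following cases applies to each of them (Theorem 4).

| The networks of the assertion | Safety is |
|---|---|
| contain every tree as a subgraph | P-complete |
| have bounded paths and rank $0$ | NL-complete |
| have bounded paths and rank $1$ | EXPSPACE-complete |
| have bounded paths and rank $d\ge2$ | decidable, not primitive recursive |
| satisfy none of the above | undecidable |

The row is computable from the assertion. For bounded paths, the rank determines the problem up to logarithmic-space reductions.

The main part of the result is the last row, which says that there are no further decidable cases. It requires a protocol that extracts a reliable Turing machine tape from an arbitrary context-free family. The protocol has no leader, does not know the derivation of the network, and must tolerate interference from any number of its own copies.

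### 1.1 Motivating Example

Write $x\to y$ for the interaction atom $\langle x.\mathit{out},y.\mathit{in}\rangle$, and $[x]$ for the presence of the component $x$. The following rules define stars, trees, and trees with a relay on each link:

$$
\begin{aligned}
\mathsf{Star}(x)&\leftarrow [x]\ \mid\ \exists y.\ (x\to y)*[y]*\mathsf{Star}(x)\\
\mathsf{Tree}(x)&\leftarrow [x]\ \mid\ \exists y.\ (x\to y)*\mathsf{Tree}(y)*\mathsf{Tree}(x)\\
\mathsf{Relay}(x)&\leftarrow [x]\ \mid\ \exists y\exists z.\ (x\to y)*[y]*(y\to z)*\mathsf{Relay}(z)*\mathsf{Relay}(x)
\end{aligned}
$$

Both $\mathsf{Star}$ and $\mathsf{Relay}$ entail $\mathsf{Tree}$. Yet safety is EXPSPACE-complete for $\mathsf{Star}$, undecidable for $\mathsf{Relay}$, and in P for $\mathsf{Tree}$. Tree-width does not separate these cases, and neither does degree boundedness.

The difference lies in whether two processes can hold a private conversation. In an arbitrary tree they cannot. A process sees only the state of its partner, and a fresh copy of the system, with a process in that state, may be attached next to it. A relay, however, has at most two neighbours. Once it has met two neighbours of different colours, it can address each by its colour.

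For a general assertion, extra neighbours may occur at irregular places, subject to global constraints. We will use paths that exhaust everything the assertion allows, so that no intruder can be added.

### 1.2 Related Work

Parameterized verification has mostly been studied one architecture at a time; see [7] for a survey. German and Sistla [19] showed that rendez-vous safety on cliques is in P without a leader and reduces to Petri nets with one. Suzuki [27] proved undecidability for rings. Aminof et al. [3] treat a family of topologies that generalizes cliques and stars. Our polynomial case is the argument of [19], with the remark that trees suffice for it. That anonymous processes cannot tell a network from its unfoldings goes back to Angluin [4].

Bounded paths are a known sufficient condition for decidability, both for broadcast networks [16] and for the $\pi$-calculus [23], by way of Ding's well-quasi-ordering theorem [17]. Delpy, Muscholl and Sutre [15] study rendez-vous on trees of bounded depth and relate its complexity to the fast-growing hierarchy. The bounds we quote for nested counter systems [14] are those of Balasubramanian and Schmidt [5]. What we add here is that *every* family with bounded paths is equivalent to one level of this hierarchy.

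For architectures given by inductive rules or graph grammars, the closest works are [9,10,21]. They allow general architectures and obtain sound abstractions, or decidability for the restricted class of pebble-passing processes. We allow all protocols and classify the architectures. We know of no earlier classification of this kind for anonymous processes.

Several tools are borrowed. The levels of §4 are the peeling partition of Barenboim and Elkin [6]. The rank is a finite analogue of Schmidt's rank of rayless graphs [26]. The threshold types of §5 are standard for bounded tree-depth [18].

## 2 Definitions

Graphs are finite, simple and undirected, and subgraphs need not be induced. Paths do not repeat vertices, and $|\pi|$ is the number of vertices of a path $\pi$. For a class $\mathcal G$, we write $\mathcal G{\downarrow}$ for the class of subgraphs of its members. Every class is assumed to contain a nonempty graph.

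### 2.1 Configuration Logic

We recall the logic from [8]. A *configuration* $(\mathcal C,\mathcal I,\varrho)$ has three parts:

- a finite set $\mathcal C$ of present components;
- a finite set $\mathcal I$ of interactions $(c_1,p_1,\dots,c_n,p_n)$, which join ports $p_i$ of pairwise distinct components $c_i$ and have *type* $(p_1,\dots,p_n)$;
- a map $\varrho$ from components to a finite set of states, taking each value infinitely often.

The atom $[x]$ describes a single component and $\langle x_1.p_1,\dots,x_n.p_n\rangle$ a single interaction. The atoms $\mathsf{emp}$, $x=y$, $x\ne y$ and $x@q$ (the state of $x$ is $q$) hold only when $\mathcal C$ and $\mathcal I$ are empty. The formula $\phi*\psi$ splits $\mathcal C$ and $\mathcal I$ into disjoint parts. Formulæ may also use $\exists$ and predicate atoms, interpreted by the least solution of a finite set $\Delta$ of rules.

An *assertion* is a pair $(\Delta,\mathsf A)$, and its models are those of $\exists\bar x.\,\mathsf A(\bar x)$. It is *tight* if, in every model, all components that occur in interactions are present. Tightness is decidable, and the progressing rules of [8] guarantee it.

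**Definition 1.** The *communication graph* of a tight configuration has vertex set $\mathcal C$, with two components adjacent if some interaction involves both. We write $\mathcal G(\Delta,\mathsf A)$ for the class of communication graphs of the models.

### 2.2 Context-Free Classes

We use monadic second-order logic (MSO) with quantification over sets of vertices and of edges. A class of graphs or hypergraphs is *context-free* if it is the image of a regular set of ranked trees under an MSO transduction that outputs incidence structures. These are exactly the languages of hyperedge-replacement grammars [13].

**Fact 1.** Let $\mathcal G$ be a context-free class.

1. $\mathcal G$ has a computable bound on its tree-width, and it is decidable whether some member satisfies a given MSO sentence [13].
2. For an MSO formula $\varphi(X_1,\dots,X_r)$, the tuples $(|X_1|,\dots,|X_r|)$ given by its satisfying assignments in members of $\mathcal G$ form a semilinear set [12,13].
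3. Let $\varphi(n)$ be an MSO sentence with additional atoms $|X|\le n$ that occur only positively. It is decidable whether there is an $n$ such that all members satisfy $\varphi(n)$.

Point 3 is the theorem of Colcombet and Löding [11] for trees. It transfers along a transduction: a set of output elements is a fixed number of sets of tree nodes, which changes $n$ by at most a constant factor.

**Lemma 1.** For a tight assertion, the class $\mathcal G(\Delta,\mathsf A)$ is effectively context-free. So is the class of models, seen as hypergraphs labelled by types and states.

*Proof.* The derivation trees of $\mathsf A$ form a regular set. In such a tree, let $\approx$ be the equivalence on variable instances generated by parameter passing and equality atoms. It is MSO-definable. The tree has a model if and only if, modulo $\approx$:

- no component atom and no interaction atom is repeated;
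- no interaction atom or disequality contains the same variable twice;
- no variable is given two different states.

These conditions are MSO-definable. When they hold, there is a model in which inequivalent instances denote distinct components. By tightness of that model, every class that occurs in an interaction atom also occurs in a component atom.

Distinct component atoms denote distinct components in every model. Hence all models of the tree have the same components and interactions, up to renaming. A transduction outputs one element for each component or interaction atom and guesses the unconstrained states. For the communication graph, it outputs an edge for each pair of positions of an interaction atom and keeps one edge per pair of components. $\square$

Conversely, a hyperedge-replacement grammar can be read as a tight assertion that declares each vertex present in the rule that creates it.

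### 2.3 Decision Problems

A *protocol* has a finite set $Q$ of states, an initial state $q_0$, an error state, *local rules* $p\to p'$, and *rendez-vous rules* $(p,q)\to(p',q')$. It runs on a graph with one process per vertex, all starting in $q_0$. A local rule changes the state of one process. A rendez-vous rule changes the states of two adjacent processes, taken in either order. Unlike in [8], the protocol is the input and the architecture is fixed.

**Definition 2.** $\mathsf{Safe}[\mathcal G]$ asks whether a given protocol has no run, on any graph of $\mathcal G$, in which a process reaches the error state.

A run on a subgraph is also a run on the whole graph, so the problem depends only on $\mathcal G{\downarrow}$.

**Definition 3.** A class $\mathcal G$ is *tree-universal* if $\mathcal G{\downarrow}$ contains every tree. It is *path-bounded* if the paths in its members have bounded length.

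A graph is *$(c,0)$-decomposable* if its connected components have at most $c$ vertices. It is *$(c,d+1)$-decomposable* if each connected component becomes $(c,d)$-decomposable after deleting at most $c$ vertices. The *rank* of a path-bounded class is the least $d$ such that, for some $c$, all its members are $(c,d)$-decomposable.

Decomposability passes to subgraphs. The rank exists: if paths have at most $h$ vertices, repeatedly deleting the roots of depth-first search trees shows $(1,h-1)$-decomposability. We write $S_{r,d}$ for the complete $r$-ary tree of height $d$.

## 3 Tree Universality

We begin with the families in which a fresh partner is always available.

**Theorem 1.** If $\mathcal G$ is tree-universal, then $\mathsf{Safe}[\mathcal G]$ is P-complete.

*Proof.* Let $R$ be the least set that contains $q_0$ and contains the right-hand states of a rule whenever it contains the left-hand states. By induction on runs, only states of $R$ are reachable, on any graph.

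Conversely, every state of $R$ is reachable on some tree. Local rules are immediate. For a rule $(p,q)\to(p',q')$, take disjoint trees in which some vertices reach $p$ and $q$, and join these two vertices by an edge.

So the protocol is safe if and only if the error state is not in $R$. This is decidable in polynomial time. Hardness follows from Horn derivability, encoding a fact $a$ as $q_0\to a$ and a clause $a\wedge b\Rightarrow c$ as $(a,b)\to(c,c)$. $\square$

## 4 Undecidability

Throughout this section, $\mathcal G$ is context-free and neither path-bounded nor tree-universal. Let $k$ bound its tree-width, and fix a tree $T_0\notin\mathcal G{\downarrow}$, with $m$ vertices.

We give every vertex a weight, for which a process can certify lower bounds. We then select paths whose certified total weight is the largest that $\mathcal G$ permits. On such a path every lower bound is exact, and this rules out intruders.

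### 4.1 Levels and Weights

For $G\in\mathcal G$, let $V_0$ be its vertex set, and let $V_{i+1}$ be the set of vertices with at least $m$ neighbours in $V_i$. By induction, $V_{i+1}\subseteq V_i$.

**Lemma 2.** $V_m=\emptyset$.

*Proof.* Otherwise, root $T_0$ and embed it from the top down, sending nodes of depth $i$ into $V_{m-i}$. The image of such a node has $m$ neighbours in $V_{m-i-1}$, and fewer than $m$ vertices have been used so far. The embedding can therefore be completed, contradicting $T_0\notin\mathcal G{\downarrow}$. $\square$

**Definition 4.** The *level* $\lambda(v)$ is the largest $i$ with $v\in V_i$. An *upper neighbour* of $v$ is a neighbour of level at least $\lambda(v)$, and $\delta(v)$ is their number. The *weight* of $v$ is $w(v)=m\lambda(v)+\delta(v)$.

We have $\lambda(v)<m$ by Lemma 2, and $\delta(v)<m$ because $v\notin V_{\lambda(v)+1}$. On every edge, one end is an upper neighbour of the other.

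Let $W_v$ consist of the upper neighbours of $v$ together with, if $\lambda(v)>0$, some $m$ neighbours in $V_{\lambda(v)-1}$. Then $|W_v|\le 2m-1$.

**Lemma 3.** The vertices of $G$ can be coloured with $2km+1$ colours so that, for every $v$, the members of $W_v$ have distinct colours.

*Proof.* Since the tree-width is at most $k$, there are a supergraph $G'$ of $G$ and a vertex order in which the earlier $G'$-neighbours of each vertex form a clique of size at most $k$. Fix $u$, and count the vertices $u'<u$ such that $u,u'\in W_v$ for some $v$.

If $v>u$, then $u$ and $u'$ are adjacent in $G'$, which leaves at most $k$ choices for $u'$. If $v<u$, there are at most $k$ choices for $v$, and at most $2m-1$ for $u'$ given $v$. The total is at most $2km$, so greedy colouring succeeds. $\square$

### 4.2 Certifying Weights

The first part of the protocol has four kinds of rules. They use a bounded amount of memory.

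- **(C1)** A process picks one of $2km+1$ colours, once and for all, and sets its *certified level* to $0$.
- **(C2)** A coloured process records the colour and certified level of a coloured neighbour. The neighbour's state does not change.
- **(C3)** A process that has recorded $m$ distinct colours with levels at least $i$, where $i+1<m$, may raise its certified level to $i+1$.
- **(C4)** A process of certified level $a$ that has recorded $b<m$ distinct colours with levels at least $a$ may make the *claim* $(a,b)$. It does so at most once.

The *value* of the claim $(a,b)$ is $ma+b$. A process is *exact* if it has made a claim whose value equals its weight.

**Lemma 4.** For every $G\in\mathcal G$:

1. In every run, if $v$ claims $(a,b)$, then $a\le\lambda(v)$ and $ma+b\le w(v)$.
2. If $v$ is moreover exact, then $a=\lambda(v)$, and its upper neighbours all have colours, which are pairwise distinct.
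3. There is a run after which every process is exact.

*Proof.* Distinct recorded colours come from distinct neighbours. By induction on the run, a certified level therefore never exceeds the true level.

If $\lambda(v)>a$, then $w(v)\ge m(a+1)>ma+b$. If $\lambda(v)=a$, the $b$ colours come from $b$ distinct upper neighbours, so $\delta(v)\ge b$. In case of equality, these are all the upper neighbours. This proves points 1 and 2.

For point 3, use the colouring of Lemma 3. In stage $i=1,2,\dots$, every $v\in V_i$ certifies level $i$ from the $m$ chosen members of $W_v$, which lie in $V_{\lambda(v)-1}\subseteq V_{i-1}$. After the last stage, each $v$ records its upper neighbours and claims $(\lambda(v),\delta(v))$. $\square$

### 4.3 Paths of Maximal Weight

The next lemma is where we use the grammar. It shows that a finite automaton can recognize arbitrarily long paths on which no vertex can be heavier than claimed.

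**Lemma 5.** There is a deterministic finite automaton $\mathcal A$ over $\{0,\dots,m^2-1\}$ with the following properties.

1. Let $v_1\dots v_n$ be a path in a member of $\mathcal G$, and let $c_i\le w(v_i)$ for all $i$. If $\mathcal A$ accepts $c_n\dots c_1$, then $c_i=w(v_i)$ for all $i$.
2. There are arbitrarily long paths $v_1\dots v_n$ in members of $\mathcal G$ such that $\mathcal A$ accepts $w(v_n)\dots w(v_1)$.

*Proof.* Let $w(\pi)$ be the sum of the weights along $\pi$, computed in the graph that contains $\pi$. Having a given weight is a first-order property of a vertex. By Fact 1(2), the set of pairs $(|\pi|,w(\pi))$, over all paths in members of $\mathcal G$, is thus semilinear. It is also infinite.

Write this set as a finite union of linear sets. Every nonzero period $(p,s)$ has $p>0$, because weights are bounded. Let $\sigma$ be the largest ratio $s/p$, and define the *excess* of a path as $w(\pi)-\sigma|\pi|$.

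Adding a period never increases the excess, so the excess is bounded above by some $B\ge0$. Iterating a period of ratio $\sigma$ shows that some excess is attained by arbitrarily long paths. Since $\sigma$ is rational, the excesses form a discrete set. So there is a largest value $x$ attained by arbitrarily long paths, and only finitely many values exceed it. Consequently, for some $n_0$,

$$|\pi|\ge n_0\quad\Longrightarrow\quad w(\pi)-\sigma|\pi|\le x.\tag{1}$$

The automaton counts the letters up to $n_0$ and maintains the sum of $c-\sigma$ over the letters $c$ read so far. It rejects if this sum leaves $[x-B,B]$, so finitely many states suffice. It accepts if it has read at least $n_0$ letters and the sum is $x$.

For point 1, acceptance and (1) give

$$x=\sum_i(c_i-\sigma)\le\sum_i(w(v_i)-\sigma)\le x,$$

so every inequality $c_i\le w(v_i)$ is an equality.

For point 2, take a path of excess $x$ with at least $n_0$ vertices. Its prefixes and suffixes are paths, so they have excess at most $B$. Each suffix therefore has excess in $[x-B,B]$, and $\mathcal A$ accepts. $\square$

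### 4.4 Isolating a Line

Processes that have made a claim now assemble into *chains*, from the last vertex to the first. Each process on a chain stores a state of $\mathcal A$. Its *tag* consists of its colour, its claim and this state, and never changes.

- **(L1)** A process that is on no chain may start one, as its last vertex. It stores the state of $\mathcal A$ reached by reading its own value.
- **(L2)** A process $u$ that is on no chain may attach to a neighbour $v$ that is on a chain, has no predecessor and is not live. In this single rendez-vous, $u$ obtains its state of $\mathcal A$ from that of $v$ by reading its own value, and each process stores the tag of the other.
- **(L3)** A process on a chain may become *live* if it has no predecessor and its state of $\mathcal A$ is accepting.

After (L2), we write $v=\mathrm{succ}(u)$ and $u=\mathrm{pred}(v)$. The chains are vertex-disjoint paths. The functions $\mathrm{succ}$ and $\mathrm{pred}$ belong to the analysis only, since a process remembers nothing but tags.

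A pair $(u,v)$ of adjacent processes *matches* if $v$ has the tag that $u$ stored for its successor, and $u$ has the tag that $v$ stored for its predecessor. A rendez-vous rule can test this.

- **(L4)** If $(u,v)$ matches and $u$ is live, then $v$ may become live.

**Lemma 6.** At every point of every run on a graph of $\mathcal G$:

1. The live processes of each chain form an initial segment. If this segment is nonempty, $\mathcal A$ accepts the values of the whole chain, read backwards.
2. If $(u,v)$ matches and $u$ is live, then $v=\mathrm{succ}(u)$.

*Proof.* We first show:

$$\text{if }(u,v)\text{ matches and both are exact, then }v=\mathrm{succ}(u).\tag{2}$$

Suppose $\lambda(u)\le\lambda(v)$. The process $\mathrm{succ}(u)$ made the same claim as $v$, so its level is at least $\lambda(v)$ by Lemma 4. Thus $v$ and $\mathrm{succ}(u)$ are upper neighbours of $u$ with the same colour. By Lemma 4(2) they coincide. If $\lambda(v)\le\lambda(u)$, the symmetric argument gives $u=\mathrm{pred}(v)$. This proves (2).

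Next we show that point 1 implies point 2. By point 1, Lemma 4(1) and Lemma 5(1), every live process is exact. Let $(u,v)$ match, with $u$ live. If $v$ is live, (2) applies.

Otherwise, join the part of the chain of $u$ that ends at $u$ with the part of the chain of $v$ that starts at $v$. The first part is entirely live and the second contains no live process. They are therefore disjoint and, together with the edge $uv$, form a path.

Since $v$ stores the same state of $\mathcal A$ as $\mathrm{succ}(u)$, reading this path backwards leads to the same state as reading the chain of $u$. That state is accepting. By Lemma 5(1), $v$ is exact, and (2) applies again.

Finally, point 1 holds initially and every rule preserves it. For (L2), a chain whose first vertex is live cannot be extended. For (L4), we use point 2. The other rules are immediate. $\square$

**Theorem 2.** If $\mathcal G$ is context-free and neither tree-universal nor path-bounded, then $\mathsf{Safe}[\mathcal G]$ is $\Pi^0_1$-complete. In particular, it is undecidable.

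*Proof.* Unsafety is recursively enumerable, because $\mathcal G$ is. For hardness, let $M$ be a deterministic Turing machine with a one-way infinite tape, and extend the protocol as follows.

Every live process holds a tape symbol, initially blank. A process that becomes live by (L3) receives the head, in the initial control state of $M$. A move to the right or to the left is a rendez-vous on a matching pair of live processes, in the corresponding direction. A process that holds the head in a halting state enters the error state.

By Lemma 6(2), a head always moves to the true successor or predecessor on its own chain. Each chain thus executes a prefix of the computation of $M$ on the blank tape, and an error implies that $M$ halts.

Conversely, suppose $M$ halts. By Lemma 5(2), there is an accepted path longer than the space $M$ uses. Make all processes exact by Lemma 4(3), build a chain along this path, make it live, and run $M$. This reaches the error state. $\square$

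**Example 1.** The models of $\mathsf{Relay}$ omit the tree with two adjacent vertices of degree three, so we may take $m=6$. Relays have weight $2$. The other vertices have weight at most $6$, with equality when they have at least six neighbours. Hence $\sigma=4$ and $x=2$. The accepted paths alternate between weights $6$ and $2$, and begin and end with weight $6$. $\blacksquare$

## 5 Path Boundedness

In this section $\mathcal G$ is any class, not necessarily context-free, whose paths have at most $h$ vertices. Let $d$ be its rank. Replacing the members by their connected components changes neither the rank nor safety, so we assume they are connected.

The reference problem is coverability in *nested counter systems* [14]. A configuration of depth $d$ is a labelled rooted tree of height at most $d$. A rule $(p_0,\dots,p_i)\to(q_0,\dots,q_j)$, with $i,j\le d$, applies to a path that starts at the root and is labelled $p_0,\dots,p_i$.

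- If $i\le j$, it relabels the path and extends it by $j-i$ new nodes.
- If $i>j$, it relabels the first $j+1$ nodes and deletes the subtree at the next one.

The problem $\mathsf{NCS}_d$ asks whether, starting from a given one-node tree, the root can obtain a given label. Coverability between arbitrary trees reduces to this form, by adding rules that build the source and mark a copy of the target.

### 5.1 Codes and Types

Take a depth-first search tree of a connected graph. Label each node with its depth and the set of depths of the ancestors adjacent to it, which include its parent. Every edge joins a node to an ancestor, so the labelled tree $t$ determines the graph $\mathrm{gr}(t)$. We call any tree of height less than $h$ with such labels a *code*.

Fix $N\ge1$. The *$N$-type* of a node consists of its label and, for each type, the number of its children of that type, counted up to $N$. There are finitely many types. The type of a code is that of its root. A node is *frequent* if its parent has at least $N$ children of its type.

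Cutting the edge above every frequent node splits $t$ into *blocks*. Blocks have size at most some $c_N$, which depends only on $N$ and $h$. The shape of a block is determined by the type of its top node. The blocks form a tree, whose height we call the *nesting* of $t$. It depends only on the type of $t$.

**Lemma 7.** Let $t$ be a code of nesting $j$.

1. $\mathrm{gr}(t)$ is $(c_N,j)$-decomposable.
2. $t$ contains a subdivision of $S_{N,j}$. For every $r$, some code of the same type contains a subdivision of $S_{r,j}$.

Moreover, for $r>c$ and $j\ge1$:

3. No $(c,j-1)$-decomposable graph contains a subdivision of $S_{r,j}$.

*Proof.* All three points are by induction on $j$.

For point 1, deleting the root block leaves mutually non-adjacent subtrees of smaller nesting.

For point 2, if $j\ge1$, some node of the root block has at least $N$ children whose subtrees have nesting $j-1$. Duplicating frequent subtrees changes no type.

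For point 3, the subdivision is connected and has more than $c$ vertices, which settles $j=1$. For $j>1$, deleting $c$ vertices leaves one of its $r$ branches intact. $\square$

Taking $N=r$, we see that for $j\ge1$ the rank is at least $j$ if and only if, for every $r$, some member contains a subdivision of $S_{r,j}$.

Call $H\in\mathcal G{\downarrow}$ *saturated* if adding any edge between two of its vertices takes it outside $\mathcal G{\downarrow}$.

**Lemma 8.** For large enough $N$, the $N$-type of a code $t$ determines whether $\mathrm{gr}(t)\in\mathcal G{\downarrow}$ and whether $\mathrm{gr}(t)$ is saturated.

*Proof.* Consider the subgraph-minimal graphs outside $\mathcal G{\downarrow}$. Deleting any edge from one of them gives a member of $\mathcal G{\downarrow}$, so their paths have at most $2h$ vertices. Graphs with bounded paths are well-quasi-ordered by the subgraph relation [17]. There are thus finitely many minimal graphs, and both properties are first-order. Let $N$ bound their quantifier ranks.

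Given two codes of the same type, Duplicator wins the $N$-round Ehrenfeucht–Fraïssé game on their graphs. She maintains a type-preserving isomorphism between ancestor-closed sets of nodes. Each round adds at most one child to any node, so a matching child is always available. The labels determine adjacency. $\square$

### 5.2 The Two Reductions

**Lemma 9.** The complement of $\mathsf{Safe}[\mathcal G]$ reduces to $\mathsf{NCS}_d$ in logarithmic space.

*Proof.* Take $N$ from Lemma 8, and let $\Theta$ be the set of types of codes of members of $\mathcal G$. Every code with type in $\Theta$ has its graph in $\mathcal G{\downarrow}$. By Lemma 7(2,3), its nesting is at most $d$.

The counter system guesses a type in $\Theta$ and represents blocks by nodes. A label records the type of the top node of the block, the position of that node's parent in the parent block, and the protocol states of the block's vertices. At any time, a rule may add a child block allowed by the types, with all its vertices in $q_0$.

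Every edge lies within the blocks of one root path, and the labels on that path determine it. So a protocol step, or the detection of an error, is a single rule. There are polynomially many rules, since $d$ and $c_N$ are constants.

The blocks created in a run form part of a code with type in $\Theta$, so they describe a graph of $\mathcal G{\downarrow}$. Conversely, every member of $\mathcal G$ can be created. $\square$

For the other direction we need a leader. It can be elected on a subclass of the same rank.

**Lemma 10.** If $d\ge1$, there is a tree $T$ such that no member of $\mathcal G$ contains two disjoint copies of $T$, and the members that contain $T$ form a class of rank $d$.

*Proof.* Let all members be $(c,d)$-decomposable. By Lemma 7(3), for $r>c$ each member has a set of at most $c$ vertices that meets every subdivision of $S_{r,d}$.

Hence there is a largest $q$ such that, for every $r$, some member $G_r$ contains $q$ disjoint subdivisions of $S_{r,d}$. We have $q\ge1$ because the rank is $d$. Choose $r_0$ such that no member contains $q+1$ disjoint subdivisions of $S_{r_0,d}$.

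For $r\ge r_0$, choose $q$ disjoint subdivisions of $S_{r_0,d}$ in $G_r$, and connect them by paths into a tree. Paths have at most $h$ vertices, so the size of this tree is bounded independently of $r$. Some tree $T$ therefore occurs for infinitely many $r$, and the members containing $T$ have rank $d$.

Two disjoint copies of $T$ would give $2q\ge q+1$ disjoint subdivisions of $S_{r_0,d}$, which is impossible. $\square$

**Lemma 11.** $\mathsf{NCS}_d$ reduces to the complement of $\mathsf{Safe}[\mathcal G]$ in logarithmic space.

*Proof.* For $d=0$, local rules suffice. Let $d\ge1$, take $T$ from Lemma 10, and let $\mathcal D$ be the class of members that contain $T$.

*Election.* Each process picks one node of $T$. It *completes* that node after consuming, for each child of the node, a neighbour that has completed that child. A process can be consumed only once. Processes that complete the root are thus roots of disjoint copies of $T$. So at most one process does so, this happens only on members of $\mathcal D$, and it is possible on all of them.

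*Control.* The elected process creates a token that carries a finite control state. Each process has a second register, initially blank and independent of the election. The token can walk through the connected graph without changing these registers. It can therefore test and update the register of any vertex, or the registers at both ends of any edge. It can also keep a bounded number of *pebbles*, that is, flags held by one vertex each, and test whether two pebbled vertices are adjacent.

*Construction.* Apply Lemma 8 to $\mathcal D$ to obtain $N$. Choose a member of $\mathcal D$ that is not $(c_N,d-1)$-decomposable, and add edges until it is saturated for $\mathcal D$. By Lemma 7(1), its code has a type $\theta$ of nesting at least $d$.

The token builds a code of type $\theta$ depth first, with one pebble per depth. For each node it selects a blank vertex, writes the node's type on it, and tests the required edges to the pebbled ancestors. It then builds the prescribed number of children of each type, or any number at least $N$ if that type is frequent.

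On completion, the selected vertices carry a copy of $\mathrm{gr}(t)$ for some code $t$ of type $\theta$. This graph is saturated by Lemma 8, and the host graph is in $\mathcal D$. So there are no other edges between selected vertices. In particular, the children of a node are exactly its selected neighbours of the next depth.

*Simulation.* Fix a downward path from the root of a code of type $\theta$ that contains exactly $d$ frequent nodes and ends in one. Let $\theta_0,\dots,\theta_s$ be the types along it. Call a node of $t$ *principal* if it is the root, or if it is frequent and the types on its root path form a prefix of this sequence.

The principal nodes form a tree of height $d$ under the ancestor relation, and the token can descend in it reliably. It stores the labels of the counter system on these nodes and applies a rule by descending from the root. It creates a node by taking an unused principal child, and deletes a subtree by marking its top node as dead. It signals an error when the root obtains the target label.

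Every error comes from a run of the counter system. Conversely, any given run fits into a sufficiently wide code $t$ of type $\theta$. By Lemma 8, $\mathrm{gr}(t)$ is a subgraph of a member of $\mathcal D$, on which both the election and the construction can succeed.

Apart from the labels and rules of the counter system, everything in the protocol depends only on $\mathcal G$. The reduction therefore uses logarithmic space. $\square$

Let $\mathbf F_\alpha$ denote the fast-growing complexity classes, with $\Omega_1=\omega$ and $\Omega_{i+1}=\omega^{\Omega_i}$.

**Theorem 3.** If $\mathcal G$ is path-bounded of rank $d$, then the complement of $\mathsf{Safe}[\mathcal G]$ is logspace-equivalent to $\mathsf{NCS}_d$. Hence $\mathsf{Safe}[\mathcal G]$ is:

- NL-complete for $d=0$;
- EXPSPACE-complete for $d=1$;
- in $\mathbf F_{\Omega_d}$ and $\mathbf F_{\Omega_{\lfloor d/2\rfloor}}$-hard, so not primitive recursive, for $d\ge2$.

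*Proof.* The equivalence is Lemmas 9 and 11. The problem $\mathsf{NCS}_0$ is reachability in directed graphs, and $\mathsf{NCS}_1$ is coverability in vector addition systems with states [22,24]. By [5], coverability for nested counter systems of depth $i$ with resets is $\mathbf F_{\Omega_i}$-complete, and such systems are simulated without resets at depth $2i$. All the classes involved are closed under complement. $\square$

## 6 Classification

It remains to compute which case applies. The failure of tree universality turns out to be a directed form of degree boundedness.

**Lemma 12.** A class is not tree-universal if and only if, for some $n$, every member has an orientation with out-degrees at most $n$ and no directed path of more than $n$ vertices.

*Proof.* Suppose the class omits a tree with $m$ vertices. Lemma 2 does not use context-freeness, so levels are defined. Each level induces a graph of degree less than $m$, which has a proper $m$-colouring. Orient every edge towards the lexicographically larger pair (level, colour). Out-neighbours are upper neighbours, and directed paths have at most $m^2$ vertices.

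Conversely, suppose a graph oriented with bound $n$ contains $S_{n+1,n}$. Every inner node of this tree has a child whose edge points to it. Following such children from the root gives a directed path with $n+1$ vertices, a contradiction. $\square$

**Theorem 4.** For every tight assertion, $\mathsf{Safe}[\mathcal G(\Delta,\mathsf A)]$ is decidable if and only if $\mathcal G(\Delta,\mathsf A)$ is tree-universal or path-bounded. Its complexity is given by Theorems 1–3. The case, and the rank in the path-bounded case, are computable from the assertion.

*Proof.* The classification follows from Lemma 1 and Theorems 1–3. For computability, each of the following is an instance of Fact 1(3):

- the condition of Lemma 12;
- the vertex set of every path has size at most $n$;
- for fixed $d$, the graph is $(n,d)$-decomposable.

In the first condition, an orientation is quantified as a proper $(k+1)$-colouring together with the set of edges directed towards the larger colour. Here $k$ is the bound from Fact 1(1). To obtain the rank, test the third condition for $d=0,1,\dots$ $\square$

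The classification extends to two kinds of families that may have unbounded tree-width.

**Corollary 1.** Let $\mathcal G$ be generated by a vertex-replacement grammar, or be closed under minors. Then $\mathsf{Safe}[\mathcal G]$ is decidable if and only if $\mathcal G$ is tree-universal or path-bounded.

*Proof.* Theorems 1 and 3 hold for all classes. So it suffices to show that $\mathcal G$ is context-free when it omits a tree with $m$ vertices.

A vertex-replacement language that omits this tree also omits $K_{m,m}$ as a subgraph, and is then a hyperedge-replacement language [12]. A minor-closed class that omits a tree has bounded path-width and finitely many excluded minors [25]. It is thus MSO-definable and of bounded tree-width, hence context-free [13]. $\square$

## 7 Typed Protocols

A configuration carries more information than its communication graph. A *typed protocol* can use all of it. It assigns initial states to components as a function of $\varrho$. Besides local rules, it has, for each interaction type with $n$ ports, a set of rules $(q_1,\dots,q_n)\to(q'_1,\dots,q'_n)$. These are the behaviors of [8], with a finite message attached to each interaction.

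*Typed safety* for an assertion asks whether a given typed protocol avoids the error state on all its models.

**Theorem 5.** Let $(\Delta,\mathsf A)$ be tight, with $\mathcal G(\Delta,\mathsf A)$ not tree-universal. Then typed safety is decidable if and only if $\mathcal G(\Delta,\mathsf A)$ is path-bounded. A single algorithm works for all path-bounded tight assertions.

*Proof.* A typed protocol can simulate an anonymous one. It applies rendez-vous rules to any two positions of an interaction and leaves the other participants unchanged. Undecidability thus follows from Theorem 2.

For the converse, compute a bound $h$ on paths by Fact 1(1), trying $h=1,2,\dots$ Consider tight configurations, labelled by protocol states, whose paths have at most $h$ vertices. The participants of an interaction lie on one branch of a depth-first search forest. The interaction can therefore be recorded at its deepest participant, as a type and a list of depths.

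This encodes the configurations as finitely labelled forests of bounded height. By Higman's lemma, they are well-quasi-ordered by the substructure relation.

Steps are monotone for this order. A minimal predecessor of a configuration has at most one additional interaction, together with its participants, so minimal predecessors are computable. The backward algorithm of [1] then computes a finite basis of the configurations that can reach an error. By Lemma 1 and Fact 1(1), we can decide whether an initialized model contains a basis element. $\square$

Every degree-bounded assertion omits a star. Among the degree-bounded tight assertions, which include the antecedents of the decidable entailments of [8], typed safety is therefore decidable exactly when the connected components have bounded size.

For tree-universal assertions, types can restore private conversations, and no effective criterion says when they do.

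**Theorem 6.** No algorithm determines, given a tight assertion, whether its typed safety problem is decidable.

*Proof.* Given a deterministic Turing machine $M$, call a word *valid* if it is a prefix of the computation history $c_0\#c_1\#\cdots$ of $M$ on the empty input. The invalid words form an effectively context-free language [20]. The next letter of a valid word is computable in linear space. There are finitely many valid words if and only if $M$ halts.

Use one binary interaction type per letter, and two component states, *start* and *ordinary*. A *cell* is one of the following:

- a single ordinary component;
- a directed path from a start component through ordinary components, whose interactions spell an invalid word.

The last component of a cell is its *gate*. The models are all trees of cells, joined gate to gate by interactions of any type and direction. A tight assertion for them is obtained from the rules of $\mathsf{Tree}$ and a grammar for the invalid words, with a binary predicate for each nonterminal.

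*Suppose $M$ halts.* All sufficiently long words are invalid, so a long cell is a short cell followed by single-component cells. The models are therefore exactly the trees over finitely many kinds of cell.

Given a set $R$ of states, run each kind of cell in isolation. Allow its gate also to take either side of a binary rule whose other side requires a state in $R$. Let $R$ be the least set that contains every state a gate can reach in this way.

By induction on runs, every run on a model projects onto such runs of its cells. Conversely, each extra step of a gate can be supplied by attaching a fresh model, as in Theorem 1. So an error is reachable if and only if it occurs in one of these finite systems, which is decidable.

*Suppose $M$ does not halt.* Let each start component recruit a line of components, each of which stores the letter of its incoming interaction. We maintain the invariant that the line spells a valid word.

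Such a line contains no gate, since all prefixes of a valid word are valid. Its members thus have only the path interactions of their own cell, and the line is a reliable tape. To extend it, the protocol computes the next letter of the history on this tape and recruits through an interaction of that type. This preserves the invariant.

Every valid word extends to an invalid one, so arbitrarily long tapes occur in the models. The protocol can therefore simulate any Turing machine, and typed safety is undecidable.

Hence typed safety for this assertion is decidable if and only if $M$ halts. $\square$

## 8 Conclusions and Future Work

For anonymous rendez-vous systems, an inductively defined architecture admits a complete safety procedure for only two reasons. Either its networks are rich enough to supply a fresh partner for every step, or they have no long paths. Both conditions are decidable. In every other tight architecture, paths of maximal weight provide a Turing machine tape.

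Three questions remain. First, we have not classified loose assertions, where aliasing can produce unbounded tree-width and our semilinearity argument does not apply. Second, Theorem 6 excludes an effective classification of typed safety, but leaves open whether that problem is always decidable or $\Pi^0_1$-complete. Third, our lower bounds use finite messages, so the boundary may differ for pure synchronization over a fixed set of ports.

## References

1. P. A. Abdulla, K. Čerāns, B. Jonsson, Y.-K. Tsay. General decidability theorems for infinite-state systems. *LICS*, 1996.
2. E. Ahrens, M. Bozga, R. Iosif, J.-P. Katoen. Reasoning about distributed reconfigurable systems. *Proc. ACM Program. Lang.* 6 (OOPSLA2), 2022.
3. B. Aminof, T. Kotek, S. Rubin, F. Spegni, H. Veith. Parameterized model checking of rendezvous systems. *Distributed Computing* 31(3), 2018.
4. D. Angluin. Local and global properties in networks of processors. *STOC*, 1980.
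5. A. R. Balasubramanian, F. Schmidt. The complexity of nested reset counter systems. *LICS*, 2026. arXiv:2605.14850.
6. L. Barenboim, M. Elkin. Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition. *Distributed Computing* 22, 2010.
7. R. Bloem, S. Jacobs, A. Khalimov, I. Konnov, S. Rubin, H. Veith, J. Widder. *Decidability of Parameterized Verification*. Morgan & Claypool, 2015.
8. M. Bozga, L. Bueri, R. Iosif. Decision problems in a logic for reasoning about reconfigurable distributed systems. *IJCAR*, 2022. arXiv:2202.09637.
9. M. Bozga, R. Iosif, A. Sangnier, N. Villani. Counting abstraction for the verification of structured parameterized networks. arXiv:2502.15391, 2025.
10. M. Bozga, R. Iosif, J. Sifakis. Verification of component-based systems with recursive architectures. *Theoretical Computer Science* 940, 2023.
11. T. Colcombet, C. Löding. Regular cost functions over finite trees. *LICS*, 2010.
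12. B. Courcelle. Structural properties of context-free sets of graphs generated by vertex replacement. *Information and Computation* 116(2), 1995.
13. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic*. Cambridge University Press, 2012.
14. N. Decker, D. Thoma. On freeze LTL with ordered attributes. *FoSSaCS*, 2016.
15. R. Delpy, A. Muscholl, G. Sutre. On parameterized verification over tree topologies. arXiv:2606.27172, 2026.
16. G. Delzanno, A. Sangnier, G. Zavattaro. Parameterized verification of ad hoc networks. *CONCUR*, 2010.
17. G. Ding. Subgraphs and well-quasi-ordering. *Journal of Graph Theory* 16(5), 1992.
18. M. Elberfeld, M. Grohe, T. Tantau. Where first-order and monadic second-order logic coincide. *LICS*, 2012.
19. S. M. German, A. P. Sistla. Reasoning about systems with many processes. *Journal of the ACM* 39(3), 1992.
20. J. Hartmanis. Context-free languages and Turing machine computations. *Proc. Symposia in Applied Mathematics* 19, 1967.
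21. R. Iosif, A. Sangnier, N. Villani. Verifying parameterized networks specified by vertex-replacement graph grammars. arXiv:2505.01269, 2025.
22. R. J. Lipton. The reachability problem requires exponential space. Technical report, Yale University, 1976.
23. R. Meyer. On boundedness in depth in the $\pi$-calculus. *IFIP TCS*, 2008.
24. C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoretical Computer Science* 6, 1978.
25. N. Robertson, P. D. Seymour. Graph minors I: Excluding a forest; Graph minors XX: Wagner's conjecture. *J. Combin. Theory Ser. B* 35, 1983, and 92, 2004.
26. R. Schmidt. Ein Ordnungsbegriff für Graphen ohne unendliche Wege mit einer Anwendung auf $n$-fach zusammenhängende Graphen. *Archiv der Mathematik* 40, 1983.
27. I. Suzuki. Proving properties of a ring of finite-state machines. *Information Processing Letters* 28(4), 1988.
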